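\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{falseconj}[thm]{False Claim}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{question}[thm]{Question}

\newcommand\Sym{\operatorname{Sym}}
\newcommand\Hilb{\operatorname{Hilb}}
\newcommand\Var{\operatorname{Var}}
\newcommand\pr{\operatorname{pr}}
\newcommand\LL{\mathbb{L}}
\newcommand\CC{\mathbb{C}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\ZZ{\mathbb{Z}}

\begin{document}

\title{One Hodge Number Keeps Symmetric Powers From Stabilizing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Litt proved that the symmetric powers of a smooth projective surface $X$ with $h^0(X,\omega_X)\neq 0$ stabilize neither up to stable birationality nor in the Grothendieck ring of varieties modulo the class of the affine line. We prove both statements by reading off one coefficient of the Hodge--Deligne polynomial of the singular variety $\Sym^n X$. The same coefficient shows unconditionally that $X$ violates the motivic stabilization conjecture of Vakil and Wood, which Litt had shown under hypotheses now known to be false. Finally, we extend the argument to smooth projective varieties carrying a non-zero form of positive even degree.
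\end{abstract}

\maketitle

\section{Introduction}

Fix a field $k$ of characteristic zero. A variety will mean a separated $k$-scheme of finite type. The Grothendieck ring $K_0(\Var_k)$ is generated by the isomorphism classes $[Y]$ of varieties, with
$$[Y]=[Z]+[Y\setminus Z]\ \text{ for $Z\subset Y$ closed},\qquad [Y]\cdot[Y']=[Y\times Y'].$$
We write $\LL=[\mathbb{A}^1]$ and $\Sym^n Y=Y^n/S_n$.

Vakil and Wood \cite[Conjecture 1.25]{VW} conjectured that the classes $[\Sym^n X]/\LL^{n\dim X}$ converge in a completion of $K_0(\Var_k)[\LL^{-1}]$, a property they call motivic stabilization of symmetric powers (MSSP). Litt \cite{Litt} tested this on smooth projective surfaces $X$ with $h^0(X,\omega_X)\neq0$, for $k$ algebraically closed. His main theorem is that $\Sym^nX$ is not stably birational to $\Sym^mX$ for $n\gg m$ \cite[Theorem 19]{Litt}. From it he deduced that $[\Sym^n X]$ does not stabilize modulo $\LL$ \cite[Corollary 21]{Litt}. He also deduced that MSSP fails for $X$, provided that either the cut-and-paste conjecture holds or $\LL$ is not a zero divisor \cite[Corollary 23]{Litt}. Borisov \cite{Borisov} has since disproved both hypotheses over $\CC$.

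The purpose of this note is to give one short proof of all three statements, for every pair $m\neq n$ and with no conjectural hypothesis (Theorem \ref{main} and Corollary \ref{maincor}). Earlier arguments in the Grothendieck ring compare $\Sym^nX$ with a smooth model, and most of their work goes into that comparison. We show that it can be left out. The only inputs are the basic properties of the Hodge--Deligne polynomial and the rational cohomology of a finite quotient. We use no Hilbert schemes, no rational equivalence of $0$-cycles, no extension theorem for forms, and no weak factorization.

Section 2 states the claims to be refuted and reviews earlier proofs. Section 3 sets up the tools, and Section 4 gives the proof. Section 5, on which nothing else depends, treats higher dimensions and gives a proof of the birational statement that avoids Hodge theory as well.

\section{False Claims and Earlier Work}

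Let $F^i\subset K_0(\Var_k)[\LL^{-1}]$ be the subgroup spanned by the classes $[Y]/\LL^r$ with $\dim Y-r\leq i$. The two completions of interest are
$$\hat K=\varprojlim_i K_0(\Var_k)[\LL^{-1}]/F^{-i},\qquad R=\varprojlim_i K_0(\Var_k)/\LL^i.$$
Let $X$ be a geometrically irreducible quasi-projective variety.

\begin{conj}[MSSP, {\cite[Conjecture 1.25]{VW}}]\label{mssp}
The sequence $[\Sym^nX]/\LL^{n\dim X}$ converges in $\hat K$.
\end{conj}

Litt formulated the following $\LL$-adic variants in order to refute them.

\begin{falseconj}[{\cite[False Claims 4 and 5]{Litt}}]\label{false}
\textup{(i)} The sequence $[\Sym^nX]$ converges in $R$. \textup{(ii)} It is eventually constant in $K_0(\Var_k)/\LL$.
\end{falseconj}

Litt derives his theorem from Mumford's bound on families of rationally equivalent $0$-cycles \cite{Mumford}. To pass to $K_0(\Var_k)/\LL$, he uses G\"ottsche's formula for the class of the Hilbert scheme $\Hilb^nX$ \cite{Gottsche} and the Larsen--Lunts description of $K_0(\Var_k)/\LL$ \cite{LL}, which rests on weak factorization. He also reports a theorem of Wood that separates all the symmetric powers, up to stable birationality, under a hypothesis on plurigenera \cite[Section 5]{Litt}.

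The closest antecedent of our argument is \cite[Section 3]{LL}. There Larsen and Lunts compute the Hodge number $h^{2n,0}(\Sym^nX)$ of the symmetric power of a surface, and Lemma \ref{symlemma} below is their computation. They then move this number to the smooth model $\Hilb^nX$ by the G\"ottsche--Soergel formula \cite{GS}. Since the numbers $h^{p,0}$ are stable birational invariants of smooth projective varieties, this already implies Litt's birational theorem. More recently, Shein \cite{Shein} proved that in every dimension the symmetric powers of a smooth variety agree modulo $\LL$ with their resolutions. Combining this with the fact that their singularities are canonical, he generalized Litt's theorem and proved the irrationality of many motivic zeta functions.

Our observation is that the Hodge number of the \emph{singular} variety is already an obstruction to every kind of stabilization in question. The type $(2n,0)$ sits at a corner of the square $[0,2n]^2$ of possible Hodge types. Multiples of $\LL$ contribute nothing along the edge $q=0$, and varieties of smaller dimension contribute nothing along the edge $p=2n$. We have not found the resulting unconditional counterexample to Conjecture \ref{mssp} in the literature.

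\section{Preliminaries}

We first record the easy relation between stable birationality and the filtration $F$. Irreducible varieties $Y$ and $Y'$ are \emph{stably birational} if $Y\times\mathbb{A}^a$ and $Y'\times\mathbb{A}^b$ have isomorphic dense open subsets for some $a,b$.

\begin{lem}\label{sblemma}
If $Y$ and $Y'$ are stably birational, then $[Y]/\LL^{\dim Y}\equiv[Y']/\LL^{\dim Y'}\bmod F^{-1}$.
\end{lem}

\begin{proof}
Let $U$ be the common open subset and $N$ its dimension. Its complements have dimension less than $N$, so both classes are congruent to $[U]/\LL^N$.
\end{proof}

For the rest of this section $k=\CC$. We use the following standard package; see also \cite[\S1]{DK} and \cite[Chapter 5]{PS}.

\begin{thm}[Deligne \cite{Deligne}]\label{deligne}
The groups $H^i_c(Y,\QQ)$ of a complex variety carry mixed Hodge structures, which are functorial for proper maps and are the classical Hodge structures when $Y$ is smooth and projective. Put
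$$e^{p,q}(Y)=\sum_i(-1)^ih^{p,q}\bigl(H^i_c(Y,\QQ)\bigr).$$
Then $E(Y)=\sum e^{p,q}(Y)u^pv^q$ defines a ring homomorphism $E:K_0(\Var_\CC)\to\ZZ[u,v]$ with $E(\LL)=uv$, and
\begin{equation}\label{square}
e^{p,q}(Y)=0\quad\text{unless}\quad 0\leq p,q\leq\dim Y.
\end{equation}
\end{thm}

Property \eqref{square} is clear for smooth projective $Y$. It follows in general because, by Hironaka's theorem and induction, $[Y]$ is an integral combination of smooth projective varieties of dimension at most $\dim Y$.

Inverting $\LL$ and $uv$, we obtain additive maps $e^{p,q}:K_0(\Var_\CC)[\LL^{-1}]\to\ZZ$ for all $p,q\in\ZZ$, with
\begin{equation}\label{shift}
e^{p,q}\bigl([Y]/\LL^r\bigr)=e^{p+r,\,q+r}(Y)\qquad(r\in\ZZ).
\end{equation}

The next lemma is classical; compare \cite{Macdonald}, \cite{Cheah} and \cite[Section 3]{LL}.

\begin{lem}\label{symlemma}
For $X$ smooth and projective, $e^{p,q}(\Sym^nX)=(-1)^{p+q}\dim H^{p,q}(X^n)^{S_n}$.
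\end{lem}

\begin{proof}
As for any quotient by a finite group, pullback identifies $H^i(\Sym^nX,\QQ)$ with $H^i(X^n,\QQ)^{S_n}$ \cite[Chapter III]{Bredon}. It is a bijective morphism of mixed Hodge structures, hence an isomorphism, and its target is pure of weight $i$. Since $\Sym^nX$ is compact, $H^i_c=H^i$.
\end{proof}

\section{Symmetric Powers of Surfaces}

\begin{thm}\label{main}
Let $X$ be a smooth, projective, geometrically connected surface over $k$ with $h^0(X,\omega_X)\neq0$, and let $n>m\geq0$. Then
\begin{enumerate}
\item[(a)] $\Sym^nX$ is not stably birational to $\Sym^mX$;
\item[(b)] $[\Sym^nX]\neq[\Sym^mX]$ in $K_0(\Var_k)/\LL$;
\item[(c)] $[\Sym^nX]/\LL^{2n}\not\equiv[\Sym^mX]/\LL^{2m}\bmod F^{-1}$.
\end{enumerate}
\end{thm}

The idea is to find an additive map that is non-zero on the $n$-th symmetric power and zero on everything else in sight.

\begin{proof}
By Lemma \ref{sblemma}, (c) implies (a). For (b) and (c) we may assume $k=\CC$. Indeed, a failure of either is an identity involving finitely many varieties and finitely many scissor relations. It therefore holds over a finitely generated subfield of $k$, which we embed in $\CC$.

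Let $\omega$ be a non-zero holomorphic $2$-form on $X$. The form
$$\omega_n=\pr_1^*\omega\wedge\dots\wedge\pr_n^*\omega\in H^{2n,0}(X^n)$$
is non-zero, and it is $S_n$-invariant because $2$-forms commute. By Lemma \ref{symlemma},
$$e^{2n,0}(\Sym^nX)>0.$$

For (b), apply $e^{2n,0}$. By \eqref{square} it vanishes on $\Sym^mX$, which has dimension $2m<2n$. It also vanishes on the ideal $(\LL)$, since $e^{2n,0}(\LL[Y])=e^{2n-1,-1}(Y)=0$.

For (c), apply $e^{0,-2n}$. By \eqref{shift} and \eqref{square},
$$e^{0,-2n}\bigl([Y]/\LL^r\bigr)=e^{r,\,r-2n}(Y)=0\qquad\text{if $r>\dim Y$ or $r<2n$}.$$
The first case shows that $e^{0,-2n}$ vanishes on $F^{-1}$, and the second that it vanishes on $[\Sym^mX]/\LL^{2m}$. But its value on $[\Sym^nX]/\LL^{2n}$ is $e^{2n,0}(\Sym^nX)>0$.
\end{proof}

\begin{cor}[MSSP and the False Claim fail]\label{maincor}
For $X$ as in Theorem \ref{main}, Conjecture \ref{mssp} and both parts of False Claim \ref{false} are false.
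\end{cor}

\begin{proof}
A sequence converging in $\hat K$ is eventually constant modulo $F^{-1}$, and a sequence converging in $R$ is eventually constant modulo $\LL$. Now apply (c) and (b).
\end{proof}

\begin{rem}
Vakil and Wood note that MSSP holds after specializing to Hodge structures \cite[1.26(ii)]{VW}. There is no conflict, because that limit is taken with respect to the weight $p+q$. Our obstruction has type $(0,-2n)$, so it tends to zero in the weight topology. The dimension filtration, however, bounds $p$ and $q$ separately, and $F^{-1}$ only contributes types with $p,q<0$.
\end{rem}

\begin{rem}
Litt argues from (a) to (c). This requires a converse to Lemma \ref{sblemma}, and it is there that his conjectural hypotheses enter. We argue from (c) to (a), and so need only the easy direction.
\end{rem}

\section{Higher Dimensions, and Complements}

Litt asked whether every smooth projective variety with a non-zero form of positive even degree violates False Claim \ref{false}(i) \cite[Section 5]{Litt}. An affirmative answer follows from Shein's work \cite{Shein}. Since our method needs no smooth model, it gives the answer directly, together with the failure of MSSP.

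\begin{thm}\label{higher}
Let $X$ be smooth, projective and geometrically connected of dimension $d$, with $h^0(X,\Omega^j_X)\neq0$ for some even $j>0$. Then for all $n>m\geq 0$ the conclusions of Theorem \ref{main} hold, with $\LL^{dn}$ and $\LL^{dm}$ as the denominators in \textup{(c)}.
\end{thm}

\begin{proof}
As before, it suffices to prove (b) and (c) over $\CC$. Choose a homogeneous basis of $A=\bigoplus_pH^{p,0}(X)$ containing $1$ and a $j$-form $\omega$. By the K\"unneth formula, $\bigoplus_pH^{p,0}(X^l)^{S_l}$ is the $l$-th graded-symmetric power of $A$. It has a basis indexed by the monomials of length $l$ in the chosen basis in which no element of odd degree is repeated. Appending $n-m$ copies of $1$ injects the monomials of length $m$ into those of length $n$, preserves degree, and misses $\omega^n$. As $jn$ is even, Lemma \ref{symlemma} gives
$$e^{jn,0}(\Sym^nX)>e^{jn,0}(\Sym^mX).$$
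This proves (b), because $e^{jn,0}$ vanishes on $(\LL)$.

Poincar\'e duality on $X^l$ is $S_l$-equivariant, so \eqref{shift} and Lemma \ref{symlemma} give
$$e^{-jn,0}\bigl([\Sym^lX]/\LL^{dl}\bigr)=e^{dl-jn,\,dl}(\Sym^lX)=e^{jn,0}(\Sym^lX).$$
By \eqref{square} and \eqref{shift}, $e^{-jn,0}$ vanishes on $F^{-1}$. Taking $l=n$ and $l=m$ proves (c).
\end{proof}

For Theorem \ref{main}(a) alone, even Hodge theory and resolution of singularities can be avoided. The device is Mumford's induced differential \cite{Mumford}. We apply it to the top form $\omega_n$ and to a dominant map, a case that takes only a few lines.

\begin{prop}\label{elementary}
Let $k$ be algebraically closed and $X$ as in Theorem \ref{main}. If a smooth irreducible variety $V$ admits a dominant rational map to $\Sym^nX$, then $H^0(V,\Omega_V^{2n})\neq0$.
\end{prop}

\begin{proof}
Let $x_1,\dots,x_{2n}$ be a transcendence basis of $K=k(X^n)^{S_n}\subset k(V)$. Then $\omega_n=f\,dx_1\wedge\dots\wedge dx_{2n}$, and $f\in K$ by invariance. The same expression defines a rational form $\eta$ on $V$, which is non-zero since $k$ has characteristic zero. We show that $\eta$ has no pole along any prime divisor $D\subset V$.

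Let $W$ be the normalization of $V$ in a compositum of $k(V)$ and $k(X^n)$ over $K$, and let $D'\subset W$ be a prime divisor over $D$. The rational map $W\dashrightarrow X^n$ is defined at the generic point of $D'$, because $W$ is normal and $X^n$ is proper. So the pullback of $\eta$ to $W$, which is also the pullback of $\omega_n$, is regular there.

At a general point of $D'$, the map $W\to V$ is given in suitable formal coordinates by $(s,y)\mapsto(t,y)=(s^e,y)$, with $D=\{t=0\}$. Under this substitution
$$t^{-a}\,dy_I\mapsto s^{-ae}\,dy_I,\qquad t^{-a}\,dt\wedge dy_J\mapsto e\,s^{-(a-1)e-1}\,ds\wedge dy_J.$$
Distinct terms stay distinct, and terms with $a\geq1$ stay polar. Hence $\eta$ has no pole along $D$.
\end{proof}

If $\Sym^mX$ and $\Sym^nX$ were stably birational, some $V=X^m\times\mathbb{P}^b$ would dominate $\Sym^nX$. Every global form on $V$ comes from $X^m$, so Proposition \ref{elementary} forces $2n\leq2m$. This reproves Theorem \ref{main}(a).

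We end with a case that our method does not reach. An Enriques surface has the Hodge numbers of a rational surface, so $E$ cannot distinguish its symmetric powers from those of a rational surface. Nevertheless False Claim \ref{false} fails for it, by Wood's theorem and Litt's argument \cite[Section 5]{Litt}.

\begin{question}
Does Conjecture \ref{mssp} fail for Enriques surfaces?
\end{question}

\begin{thebibliography}{99}

\bibitem{Borisov}
Lev Borisov, The class of the affine line is a zero divisor in the Grothendieck ring. J. Algebraic Geom. 27 (2018), 203--209.

\bibitem{Bredon}
Glen E. Bredon, \emph{Introduction to Compact Transformation Groups}. Academic Press, 1972.

\bibitem{Cheah}
Jan Cheah, On the cohomology of Hilbert schemes of points. J. Algebraic Geom. 5 (1996), 479--511.

\bibitem{DK}
Vladimir I. Danilov; Askold G. Khovanskii, Newton polyhedra and an algorithm for computing Hodge--Deligne numbers. Math. USSR-Izv. 29 (1987), 279--298.

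\bibitem{Deligne}
Pierre Deligne, Th\'eorie de Hodge II, III. Publ. Math. IH\'ES 40 (1971), 5--57; 44 (1974), 5--77.

\bibitem{Gottsche}
Lothar G\"ottsche, On the motive of the Hilbert scheme of points on a surface. Math. Res. Lett. 8 (2001), 613--627.

\bibitem{GS}
Lothar G\"ottsche; Wolfgang Soergel, Perverse sheaves and the cohomology of Hilbert schemes of smooth algebraic surfaces. Math. Ann. 296 (1993), 235--245.

\bibitem{LL}
Michael Larsen; Valery A. Lunts, Motivic measures and stable birational geometry. Mosc. Math. J. 3 (2003), 85--95. arXiv:math/0110255.

\bibitem{Litt}
Daniel Litt, Symmetric powers do not stabilize. Proc. Amer. Math. Soc. 142 (2014), 4079--4094. Numbering follows arXiv:1209.4708.

\bibitem{Macdonald}
Ian G. Macdonald, The Poincar\'e polynomial of a symmetric product. Proc. Cambridge Philos. Soc. 58 (1962), 563--568.

\bibitem{Mumford}
David Mumford, Rational equivalence of $0$-cycles on surfaces. J. Math. Kyoto Univ. 9 (1969), 195--204.

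\bibitem{PS}
Chris A. M. Peters; Joseph H. M. Steenbrink, \emph{Mixed Hodge Structures}. Springer, 2008.

\bibitem{Shein}
Vladimir Shein, Singularities of symmetric powers and irrationality of motivic zeta functions. arXiv:2508.15065.

\bibitem{VW}
Ravi Vakil; Melanie Matchett Wood, Discriminants in the Grothendieck ring. Duke Math. J. 164 (2015), 1139--1185. Numbering follows arXiv:1208.3166.

\end{thebibliography}

\end{document}
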